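\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Hh}{\mathcal{H}}
\newcommand{\HR}{\mathbf{H}}
\newcommand{\Sl}{\mathcal{L}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\Lnm}{\Lambda_{n,m}}
\newcommand{\LB}{\Lambda^B_{n,m}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cont}{\operatorname{cont}}

\title[Young modules and Schur algebras in type B]
{Young modules and the quasi-hereditarity of\\ Schur algebras in type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

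\begin{document}

\begin{abstract}
For $m\geq 2n$, Munasinghe and Webster found the parameters $(Q,q)$ at which
the type B Schur algebra $\Sl^n(m)$ is quasi-hereditary, and classified its
simple modules when $q$ is not a root of unity of order at most $n$. We give a
short proof of both results, over any field and for both parities of $m$. It
uses Young modules over a discrete valuation ring, the eigenvalues of
Jucys--Murphy elements and the ordinary branching rule. Categorical actions
and Cherednik algebras play no role.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-Schur algebra of Dipper and James \cite{DJ} is both the commutant of a
Hecke algebra on tensor space and a quasi-hereditary cover of that Hecke
algebra. For the type B Hecke algebra $\Hh_n$, over a field $\Bbbk$ and with
parameters $Q,q\in\Bbbk^\times$, these roles are played by two different
algebras. The commutant $\Sl^n(m)$ of $\Hh_n$ on $(\Bbbk^m)^{\otimes n}$ goes
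back to Green \cite{Green}, and was studied with unequal parameters by Lai and
Luo \cite{LL} and by Lai, Nakano and Xiang \cite{LNX}. The cover is the
cyclotomic $q$-Schur algebra $\Sd^n(\Lnm)$ of Dipper, James and Mathas
\cite{DJM}.

Munasinghe and Webster \cite{MW} compared the two. Following them, we call $m$
{\bf large} when $m\geq 2n$. Their starting point is the following.

\begin{ithm}[\mbox{\cite{MW}}]\label{th:A}
There is an idempotent $e_n\in\Sd^n(\Lnm)$ such that
$e_n\Sd^n(\Lnm)e_n\cong\Sl^n(m)$. When $m$ is large, the Schur functor to
$\Hh_n$-modules factors through the quotient functor $N\mapsto e_nN$.
\end{ithm}

For large $m$, the simple $\Sd^n(\Lnm)$-modules $D^\la$ are labeled by the
bipartitions of $n$. We call $\la$ {\bf LNX} if $e_nD^\la\neq0$, so that the
LNX bipartitions label the simple $\Sl^n(m)$-modules. The main theorem of
\cite{MW} corrects and settles \cite[Conj.~6.1.3]{LNX}:

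\begin{ithm}[\mbox{\cite{MW}}]\label{th:B}
For large $m$, these four conditions are equivalent:
\begin{enumerate}
\item $\Sl^n(m)$ and $\Sd^n(\Lnm)$ are Morita equivalent.
\item Every bipartition of $n$ is LNX.
\item $\Sl^n(m)$ is quasi-hereditary.
\item $Q\neq-q^k$ for every integer $k$ in the range
\[
\tfrac{4-n}{2}\leq k<n\quad(m\text{ odd}),\qquad\qquad
-n<k<n\quad(m\text{ even}).
\]
\end{enumerate}
Moreover, suppose that $q^j\neq1$ for $1\leq j\leq n$. For odd $m$, the LNX
bipartitions of $n$ are those whose component in the crystal graph contains
$((k),\emptyset)$ for some $k\geq0$. For even $m$, they are the Kleshchev
bipartitions.
\end{ithm}

The proof in \cite{MW}, which is the only earlier one we know of, first treats
bipartitions with empty second component by a calculation in the cellular
basis. To reach the others, it transports Wada's induction and restriction
functors to $\Sl^n(m)$, constructs a quantum Heisenberg action and from it a
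categorical Kac--Moody action, and identifies the resulting crystal through
category $\mathcal O$ for Cherednik algebras. It also relies on the
quasi-hereditarity theorem of \cite{LNX}.

Our purpose is to prove all of Theorem~\ref{th:B} without these tools. A
bipartition $\la$ is LNX exactly when the Young module $Y^\la$ is a summand of
tensor space, and we study this condition by three short arguments.
\begin{itemize}
\item A product of shifted Jucys--Murphy elements gives an endomorphism of
$Y^\la$ that factors through tensor space, and one eigenvalue decides whether
it is invertible (Proposition~\ref{prop:suff}). This applies to every
bipartition, so the equivalence of (1)--(4) needs neither crystals nor
induction on $n$.
\item When the second component of $\la$ is empty, the converse holds because
a certain cokernel is both torsion and torsion-free
(Proposition~\ref{prop:nec}).
\item Under the hypothesis on $q$, the size of the first component alone
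detects a summand of an induced or restricted Young module
(Lemma~\ref{lem:branch}). This takes the place of the categorical action.
\end{itemize}

Several ingredients have earlier sources. The unstacking operation, the
associated product of Jucys--Murphy elements, and the statement of the
criterion for an empty second component come from \cite[\S4]{MW}. Our proof of
Theorem~\ref{th:A}, included for completeness, is essentially the one given
there. Young modules for cyclotomic Hecke algebras were developed by Mathas
\cite{Mat03}, and the determinant argument in Section~\ref{sec:qh} is due to
K\"onig and Xi \cite{KX}. Finding a summand of an induced module from an
extreme constituent is a classical method for symmetric groups
\cite[\S6.3]{JK}. No result of \cite{MW} is assumed. That paper also treats
the crystal for arbitrary $q$, blocks, and Cherednik algebras; those results
lie outside Theorem~\ref{th:B} and are not reproved here.

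\section{Preliminaries}

\subsection{Hecke and cyclotomic $q$-Schur algebras}

We work over $R=\Bbbk[[t]]$, with fraction field $K$, and deform the
parameters to
\[
\hat q=q+t^2,\qquad \hat Q=Q+t.
\]
Then $\hat q$ is not a root of unity, and $\hat Q+\hat q^k\neq0$ for all
$k\in\mathbb Z$, as the coefficient of $t$ shows. Let $W_n$ be the Weyl group
of type $B_n$, with generators $s_0,\dots,s_{n-1}$, where
$s_1,\dots,s_{n-1}$ generate $\Sym_n$. Let $\HR_n$ be its Hecke algebra over
$R$, with basis $\{T_w\}$ and quadratic relations $(T_i-\hat q_i)(T_i+1)=0$,
where $\hat q_0=\hat Q$ and $\hat q_i=\hat q$ for $i>0$. Thus
$\Hh_n=\HR_n/t\HR_n$. Modules over $\HR_n$ are right modules, and
$KX=K\otimes_RX$.

The Jucys--Murphy elements $L_1=T_0$ and $L_{j+1}=\hat q^{-1}T_jL_jT_j$
commute with one another. For $j>0$, the generator $T_j$ commutes with any
polynomial in them which is symmetric in $L_j$ and $L_{j+1}$. In particular,
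symmetric polynomials in $L_1,\dots,L_n$ are central. For a bicomposition
$\mu=(\mu^{(1)},\mu^{(2)})$ of $n$ with Young subgroup $\Sym_\mu$, put
\[
u_\mu=\prod_{j=1}^{|\mu^{(1)}|}(L_j+1),\qquad
x_\mu=\sum_{w\in\Sym_\mu}T_w,\qquad
m_\mu=u_\mu x_\mu=x_\mu u_\mu,\qquad M^\mu=m_\mu\HR_n.
\]
Let $r=\lfloor m/2\rfloor$, and let $\Lnm$ consist of the bicompositions of
$n$ whose components have $n$ and $r$ parts, zero parts being allowed. The
{\bf cyclotomic $q$-Schur algebra} is
\[
\Sd^n(\Lnm)=\End_{\Hh_n}\Big(\bigoplus_{\mu\in\Lnm}m_\mu\Hh_n\Big).
\]
We write $\varphi_\mu$ for the projection onto the summand indexed by $\mu$.

Let $(a,b,\ell)$ denote the box in row $a$ and column $b$ of component $\ell$.
Its {\bf content} is
\[
\cont(a,b,1)=\hat Q\hat q^{\,b-a},\qquad \cont(a,b,2)=-\hat q^{\,b-a},
\]
and its {\bf residue} is the image of the content in $\Bbbk$. By the choice of
$\hat Q$ and $\hat q$,
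\begin{equation}\label{eq:nonzero}
\cont(\gamma)+1\neq0\quad\text{for every box $\gamma$ in the first component.}
\end{equation}
We write $\trianglerighteq$ for the dominance order. Note that
$\la\trianglerighteq\mu$ implies $\la^{(1)}_1\geq\mu^{(1)}_1$ and
$|\la^{(1)}|\geq|\mu^{(1)}|$.

We use four standard facts about these algebras. The first describes the
semisimple case; see \cite{AK} or \cite[\S3.1]{Mat04}.
\begin{enumerate}
\item[(F1)] The algebra $K\HR_n$ is split semisimple, with simple modules
$S^\la$ labeled by the bipartitions of $n$. The module $S^\la$ has a basis
indexed by standard tableaux of shape $\la$, on which $L_j$ acts diagonally by
the content of the box containing $j$. Its restriction to $K\HR_{n-1}$ (resp.\
induction to $K\HR_{n+1}$) is the sum of the $S^\nu$ with $\nu$ obtained by
removing (resp.\ adding) one box.
\end{enumerate}
The {\bf $\la$-part} of an $\HR_n$-module $X$ is the $S^\la$-isotypic
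component of $KX$. If it is non-zero, we call $\la$ a {\bf constituent} of
$X$. As a left module, the $\la$-part of $\HR_n$ is a sum of duals of $S^\la$.
Hence the left multiplications by the $L_j$ are simultaneously diagonalizable
on it, with the joint eigenvalues listed in (F1).
\begin{enumerate}
\item[(F2)] For any bicomposition $\mu$, the module $M^\mu$ is non-zero and
has a basis consisting of sums over disjoint subsets of a basis of $\HR_n$.
Thus $\HR_n/M^\mu$ is torsion-free over $R$, and $M^\mu/tM^\mu=m_\mu\Hh_n$.
Every constituent of $M^\mu$ dominates $\mu$. If $\la$ is a bipartition, then
$S^\la$ occurs exactly once in $KM^\la$ \cite[Th.~4.14, Cor.~4.15]{DJM}.
\item[(F3)] Number the boxes of a bipartition $\la$ along successive rows,
beginning with the first component. Left multiplication by $L_j$ acts on the
$\la$-part of $M^\la$ as the content of the $j$th box \cite[Prop.~3.7]{JM}.
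\item[(F4)] The algebra $\Sd^n(\Lnm)$ is quasi-hereditary, and is the
reduction modulo $t$ of $\End_{\HR_n}(\bigoplus_{\mu\in\Lnm}M^\mu)$. For large
$m$, its simple modules $D^\la$ are absolutely simple and are labeled by all
bipartitions of $n$. We have $\dim\varphi_\la D^\la=1$, and
$\varphi_\mu D^\la=0$ unless $\la\trianglerighteq\mu$ \cite[\S6]{DJM}.
\end{enumerate}

\subsection{Type B $q$-Schur algebras}

Let $I=\{-r,\dots,r\}$, with $0$ omitted if $m$ is even, and let $V=R^I$. The
group $W_n$ acts on tuples $d\in I^n$, with $s_0$ negating $d_1$ and $\Sym_n$
permuting the entries. With the convention $d_0=0$, the algebra $\HR_n$ acts
on the standard basis of $V^{\otimes n}$ by
\begin{equation}\label{eq:action}
v_dT_i=\begin{cases}
v_{ds_i}&d_i<d_{i+1},\\
\hat q_iv_d&d_i=d_{i+1},\\
\hat q_iv_{ds_i}+(\hat q_i-1)v_d&d_i>d_{i+1}.
\end{cases}
\end{equation}
This is the action of \cite[\S2.3]{LNX}, rescaled to fit our quadratic
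relations. By definition,
$\Sl^n(m)=\End_{\Hh_n}(V^{\otimes n}/tV^{\otimes n})$.

To treat both parities at once, put $\epsilon=1$ if $m$ is odd and
$\epsilon=0$ if $m$ is even. Let $\LB$ be the set of $\mu\in\Lnm$ with
$\mu^{(1)}_a=0$ for all $a>\epsilon$, and let
$e_n=\sum_{\mu\in\LB}\varphi_\mu$. For $\mu\in\LB$, consider the parabolic
subgroup $W_\mu=W_{|\mu^{(1)}|}\times\Sym_{\mu^{(2)}}$. We have
\begin{equation}\label{eq:trivial}
T_im_\mu=\hat q_im_\mu\qquad\text{whenever }s_i\in W_\mu.
\end{equation}
For $i>0$ this is due to the left factor $x_\mu$ of $m_\mu$, and for $i=0$ to
the left factor $T_0+1$.

\begin{lem}\label{lem:tensor}
As $\HR_n$-modules, $V^{\otimes n}\cong\bigoplus_{\mu\in\LB}M^\mu$.
\end{lem}

\begin{proof}
Each $W_n$-orbit in $I^n$ contains one tuple with
$0\leq d_1\leq\dots\leq d_n$. The multiplicities of its entries define an
element $\mu\in\LB$, and its stabilizer is $W_\mu$. On the span of this orbit,
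\eqref{eq:action} is the usual formula for the permutation module
$x^B_\mu\HR_n$, where $x^B_\mu=\sum_{w\in W_\mu}T_w$.

Write $m_\mu=\sum_{w\in W_\mu}c_wT_w$. If $s_i\in W_\mu$ and $s_iw>w$, then
the coefficient of $T_w$ in \eqref{eq:trivial} gives $c_{s_iw}=c_w$. So
$m_\mu$ is a non-zero scalar multiple of $x^B_\mu$. Since $\HR_n/M^\mu$ is
torsion-free, $M^\mu=x^B_\mu\HR_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
For the isomorphism, reduce Lemma~\ref{lem:tensor} modulo $t$ and take
endomorphisms. The Schur functor is multiplication by $\varphi_\omega$, where
$\omega=(\emptyset,(1^n))$. For large $m$ we have $\omega\in\LB$, so
$\varphi_\omega=e_n\varphi_\omega e_n$.
\end{proof}

From now on, $m$ is large.

\subsection{Young modules and LNX bipartitions}

Since $R$ is complete, finitely generated $\HR_n$-modules satisfy the
Krull--Schmidt theorem, the indecomposable ones have local endomorphism rings,
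and idempotents in finite $R$-algebras lift modulo $t$. By (F4), the
isomorphism classes of indecomposable summands of
$\bigoplus_{\mu\in\Lnm}M^\mu$ therefore correspond to the simple modules
$D^\la$. The summand corresponding to $D^\la$ is the {\bf Young module}
$Y^\la$, and its multiplicity in $M^\mu$ is $\dim\varphi_\mu D^\la$.
Consequently,
\begin{equation}\label{eq:LNX}
\la\text{ is LNX}\iff Y^\la\text{ is a summand of $M^\mu$ for some }\mu\in\LB.
\end{equation}

By (F4), the module $M^\la$ is the direct sum of $Y^\la$ and of modules
$Y^\nu$ with $\nu\vartriangleright\la$. By (F2), every constituent of $Y^\nu$
dominates $\nu$. Hence the single copy of $S^\la$ in $KM^\la$ lies in
$KY^\la$:
\begin{equation}\label{eq:triangular}
S^\la\text{ occurs once in $KY^\la$, and every other constituent of $Y^\la$
strictly dominates }\la.
\end{equation}
An endomorphism $\theta$ of $M^\la$ or of $Y^\la$ thus acts on the $\la$-part
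by a scalar $\chi_\la(\theta)$. This scalar is integral over $R$, so it lies
in $R$.

\begin{lem}\label{lem:local}
Let $\theta$ be an endomorphism of $M^\la$.
\begin{enumerate}
\item If $\chi_\la(\theta)$ is a unit and $\theta$ factors through a module
$X$, then $Y^\la$ is a summand of $X$.
\item If $\nu$ is a constituent of $Y^\la$ and $\theta$ acts on the $\nu$-part
of $M^\la$ by a scalar $c\in R$, then $c\equiv\chi_\la(\theta)\pmod t$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $\End(Y^\la)$ is local, and $\chi_\la$ induces a surjection from it
to $\Bbbk$. So an element is invertible exactly when its image under
$\chi_\la$ is a unit. Let $\bar\theta\in\End(Y^\la)$ be the composite of
$\theta$ with the inclusion of and the projection to $Y^\la$; then
$\chi_\la(\bar\theta)=\chi_\la(\theta)$. In (1), $\bar\theta$ is an
automorphism that factors through $X$. In (2), $\bar\theta-c$ kills the
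$\nu$-part of $Y^\la$, so it is not invertible.
\end{proof}

\section{Quasi-hereditarity}\label{sec:qh}

The first three conditions of Theorem~\ref{th:B} can be compared without
knowing which bipartitions are LNX.

\begin{prop}\label{prop:qh}
Conditions (1), (2) and (3) of Theorem~\ref{th:B} are equivalent.
\end{prop}

\begin{proof}
An idempotent that kills no simple module gives a Morita equivalence, so (2)
implies (1). By (F4), (1) implies (3).

Assume (3). Then $\Sl^n(m)$ has finite global dimension \cite{DR}, so its
Cartan matrix $C$ is invertible over $\mathbb Z$. This matrix is indexed by
the LNX bipartitions, and by (F4) its entries are the ranks of the $R$-modules
$\Hom(Y^\la,Y^\mu)$. Consider the matrix of multiplicities $[KY^\la:S^\nu]$,
with a column for each LNX $\la$ and a row for each $\nu$. Let $A$ consist of
the rows with $\nu$ LNX, and $B$ of the remaining rows. Then
$C=A^TA+B^TB$, and $A$ is unitriangular by \eqref{eq:triangular}. Putting
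$E=BA^{-1}$, we obtain
\[
\pm1=\det C=\det(1+E^TE).
\]
Since $E^TE$ is positive semidefinite, this forces $E=0$, and so $B=0$. But
$\HR_n=M^\omega$ is a summand of $V^{\otimes n}$, so every $\nu$ is a
constituent of some $Y^\la$ with $\la$ LNX. Thus $B$ has no zero row. It
therefore has no rows at all, which is (2).
\end{proof}

\section{Unstacking}

We now move rows between the two components of a bicomposition. This leaves
$x_\mu$ unchanged and alters $u_\mu$ by factors $L_j+1$. The boxes at which
these factors fail to be invertible are the following.

\begin{defn}
A box $(a,b,1)$ is {\bf bad} if $a>\epsilon$ and its residue is $-1$, that is,
$Q=-q^{a-b}$.
\end{defn}

\begin{prop}\label{prop:suff}
A bipartition with no bad box is LNX.
\end{prop}

\begin{proof}
Given such a bipartition $\la$, form $\mu$ by moving all rows of $\la^{(1)}$
except the first $\epsilon$, in order, to the top of the second component.
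Since $r\geq n$, we have $\mu\in\LB$. Since $x_\mu=x_\la$, we have
\[
m_\la=zm_\mu=m_\mu z,\qquad\text{where}\quad
z=\prod_{|\mu^{(1)}|<j\leq|\la^{(1)}|}(L_j+1).
\]
So $M^\la\subset M^\mu$, and left multiplication by $z$ maps $M^\mu$ to
$M^\la$. By (F3), the composite $\theta\colon M^\la\to M^\mu\to M^\la$
satisfies
\[
\chi_\la(\theta)=\prod_{(a,b,1)\in\la,\ a>\epsilon}\big(\cont(a,b,1)+1\big).
\]
This is a unit because no box is bad. Now apply Lemma~\ref{lem:local}(1) and
\eqref{eq:LNX}.
\end{proof}

\begin{prop}\label{prop:nec}
If $\la$ is LNX and $\la^{(2)}=\emptyset$, then $\la$ has no bad box.
\end{prop}

\begin{proof}
Choose $\mu\in\LB$ with $M^\mu=Y\oplus Y'$ and $Y\cong Y^\la$, and put
$h=|\mu^{(1)}|$. We have $h\leq\la^{(1)}_1$ because $\la\trianglerighteq\mu$,
and $h=0$ if $\epsilon=0$. Thus $(1,1,1),\dots,(1,h,1)$ are boxes of $\la$,
and none of them is bad. By \eqref{eq:nonzero}, we may define a central
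element of $K\HR_n$ by
\[
\zeta=\prod_{j=1}^n(L_j+1)\Big/\prod_{j=1}^h\big(\cont(1,j,1)+1\big).
\]
It acts on $S^\la$ by the product of $\cont(\gamma)+1$ over the remaining
boxes $\gamma$ of $\la$. It suffices to show that $\zeta$ acts on $Y$ by an
automorphism, for then this product is a unit.

Let $\tilde\mu$ be obtained from $\mu$ by moving all rows, in order, into the
first component. By \eqref{eq:trivial}, we have $L_jm_\mu=\cont(1,j,1)m_\mu$
for $j\leq h$. Therefore
\[
\zeta m_\mu=\prod_{j>h}(L_j+1)\cdot m_\mu=m_{\tilde\mu}
=m_\mu\prod_{j>h}(L_j+1),
\]
and $M^\mu\zeta=M^{\tilde\mu}\subset M^\mu$. It follows that
$Y\zeta\subset KY\cap M^\mu=Y$, and likewise $Y'\zeta\subset Y'$. So
$Y/Y\zeta$ is a summand of $M^\mu/M^{\tilde\mu}$, and is torsion-free by (F2).

On the other hand, every constituent of $Y$ dominates $\la$, and so has empty
second component. By \eqref{eq:nonzero}, $\zeta$ is invertible on $KY$. Hence
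$\zeta$ is injective on $Y$ and $Y/Y\zeta$ is torsion. We conclude that
$Y\zeta=Y$.
\end{proof}

These two propositions suffice for the equivalence of (2) and (4). The next
section is needed only for the last assertion of Theorem~\ref{th:B}.

\section{Induction and restriction}

In this section we assume that $q^j\neq1$ for $1\leq j\leq n$. We keep $m$
fixed; it is large for every rank $p\leq n$, so the results above apply in all
these ranks. In rank $0$ we take $\HR_0=R$, and the empty bipartition is LNX.

\subsection{Branching of Young modules}

We first sharpen \eqref{eq:triangular}. The inequality below can also be
deduced from the product formula for decomposition numbers of Sawada and of
Shoji and Wada (see \cite{SW}), but a direct proof is short.

\begin{lem}\label{lem:strict}
Let $|\la|\leq n$, and let $\nu\neq\la$ be a constituent of $Y^\la$. Then
$\nu$ and $\la$ have the same multiset of residues, and
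$|\nu^{(1)}|>|\la^{(1)}|$.
\end{lem}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:local}(2) to the elementary
symmetric polynomials in all the $L_j$.

Put $h=|\la^{(1)}|$. Dominance gives $|\nu^{(1)}|\geq h$; suppose that
equality holds. A symmetric polynomial $f$ in $L_1,\dots,L_h$ commutes with
$m_\la$, so left multiplication by $f$ is an endomorphism of $M^\la$. In a
standard tableau, the least entry of the second component occupies the box
$(1,1,2)$, whose content is $-1$. Hence $u_\la$ kills the eigenvectors
belonging to a tableau of shape $\nu$ unless $1,\dots,h$ fill $\nu^{(1)}$.
Since $M^\la\subset u_\la\HR_{|\la|}$, it follows that $f$ acts on the
$\nu$-part of $M^\la$ by its value at the contents of $\nu^{(1)}$. The same
holds with $\la$ in place of $\nu$. By Lemma~\ref{lem:local}(2), $\nu^{(1)}$
and $\la^{(1)}$ have the same multiset of residues. By the first claim, so do
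$\nu^{(2)}$ and $\la^{(2)}$.

However, a non-empty partition with at most $n$ boxes $(a,b)$ is determined by
the multiset of the $q^{b-a}$. Indeed, the integers $b-a$ fill an interval $J$
which contains $0$ and has at most $n$ elements. By the hypothesis on $q$, the
map $j\mapsto q^j$ is injective on $J$, and $J$ is the largest interval
containing $0$ for which all the $q^j$ occur in the multiset. So we recover
the length of every diagonal. Thus $\nu=\la$, a contradiction.
\end{proof}

For $i\in\Bbbk$, an {\bf $i$-box} is a box of residue $i$.

\begin{lem}\label{lem:branch}
Let $\la$ be LNX. Among the bipartitions obtained from $\la$ by adding (resp.\
removing) an $i$-box, let $\nu$ be one with $|\nu^{(1)}|$ minimal. If
$|\la|,|\nu|\leq n$, then $\nu$ is LNX.
\end{lem}

\begin{proof}
Put $p=|\la|$, and let $X$ be the induction of $Y^\la$ to $\HR_{p+1}$ (resp.\
its restriction to $\HR_{p-1}$). For $\mu\in\Lambda^B_{p,m}$, the induction of
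$M^\mu$ is $m_\mu\HR_{p+1}=M^{\mu'}$, where $\mu'\in\Lambda^B_{p+1,m}$ is
obtained by deleting the zero parts of $\mu^{(2)}$ and appending a part $1$.
By \eqref{eq:action}, the restriction of $V^{\otimes p}$ is a sum of $m$
copies of $V^{\otimes(p-1)}$. In both cases, then, $X$ is a direct sum of
Young modules with LNX labels.

By the branching rule, $\nu$ is a constituent of $X$, and so of one of these
summands $Y^\rho$. Suppose that $\rho\neq\nu$. By Lemma~\ref{lem:strict},
$\rho$ has the same residues as $\nu$, and
\begin{equation}\label{eq:smaller}
|\rho^{(1)}|<|\nu^{(1)}|.
\end{equation}
Since $\rho$ is itself a constituent of $X$, it arises from a constituent
$\kappa$ of $Y^\la$ by adding (resp.\ removing) a box. If $\kappa=\la$, this
is an $i$-box, and \eqref{eq:smaller} contradicts the choice of $\nu$. If
$\kappa\neq\la$, then $|\kappa^{(1)}|\geq|\la^{(1)}|+1$ by
Lemma~\ref{lem:strict}, so
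\[
|\rho^{(1)}|\geq|\la^{(1)}|+1\geq|\nu^{(1)}|
\qquad\big(\text{resp. }|\rho^{(1)}|\geq|\la^{(1)}|\geq|\nu^{(1)}|\big).
\]
This also contradicts \eqref{eq:smaller}. Hence $\nu=\rho$ is LNX.
\end{proof}

\subsection{Crystal graphs}

We recall the graph that appears in Theorem~\ref{th:B}. List the addable and
removable $i$-boxes of a bipartition $\la$ from top to bottom, taking the
first component before the second. Write ``('' for each removable box and
``)'' for each addable one, and match parentheses as usual. If there is an
unmatched addable box, and $\gamma$ is the last one, the {\bf crystal graph}
has an edge $\la\to\la\cup\{\gamma\}$. A vertex is a {\bf source}, meaning
that no edge ends there, exactly when all of its removable boxes are matched.

This graph is the crystal of a Fock space, which is a sum of integrable
highest weight modules, so each connected component has exactly one source
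\cite{JMMO,AM}. The {\bf Kleshchev} bipartitions are those in the component of
$(\emptyset,\emptyset)$.

In a partition of $p$, the addable and removable boxes lie on distinct
diagonals. Two of these diagonals are at distance at most $p+1$, and at most
$p$ unless both boxes are addable. The hypothesis on $q$ thus gives:
\begin{enumerate}
\item[(C1)] If $|\la|<n$, then for each $i$, each component of $\la$
contributes at most one parenthesis.
\item[(C2)] If $|\la|\leq n$, then no removable box of $\la$ is matched with a
box in the same component.
\end{enumerate}

\begin{cor}\label{cor:edge}
If $\la\to\nu$ is an edge and $|\nu|\leq n$, then $\la$ is LNX if and only if
$\nu$ is.
\end{cor}

\begin{proof}
Let $\nu=\la\cup\{\gamma\}$, where $\gamma$ is an $i$-box. We use (C1). If
$\gamma$ is in the first component, then $\la^{(2)}$ has no addable $i$-box,
since it would be a later unmatched one. If $\gamma$ is in the second
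component, then $\nu^{(1)}=\la^{(1)}$ has no removable $i$-box, since it would
be matched with $\gamma$. In either case, $\nu$ minimizes the size of the
first component among additions of an $i$-box to $\la$, and $\la$ minimizes it
among removals of an $i$-box from $\nu$. So Lemma~\ref{lem:branch} applies in
both directions.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Conditions (1), (2) and (3) are equivalent by Proposition~\ref{prop:qh}.

{\bf Equivalence of (2) and (4):} A box $(a,b,1)$ of a bipartition of $n$
satisfies $ab\leq n$. Conversely, any such box lies in a bipartition of $n$
with empty second component. By Propositions~\ref{prop:suff}
and~\ref{prop:nec}, condition (2) therefore holds if and only if
\[
Q\neq-q^{a-b}\qquad\text{for all }a>\epsilon,\ b\geq1\text{ with }ab\leq n.
\]
It remains to list the values of $k=a-b$. If $\epsilon=0$, then $-n<k<n$, and
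the boxes of the first row and column realize all these values. If
$\epsilon=1$, then $2\leq a\leq n$ and $b\leq n/2$, so
$\frac{4-n}{2}\leq k<n$. Each such $k$ is realized, by $(a,b)=(k+1,1)$ if
$k\geq1$ and by $(a,b)=(2,2-k)$ if $k\leq0$. This is condition (4).

{\bf Classification of the simple modules:} Assume that $q^j\neq1$ for
$1\leq j\leq n$, and let $\la$ be a bipartition of $n$. Following edges
backwards from $\la$, we arrive at the source $\sigma$ of its component. By
Corollary~\ref{cor:edge}, $\la$ is LNX if and only if $\sigma$ is.

Every removable box of $\sigma$ is matched with a later addable box, which by
(C2) lies in a different component. Hence $\sigma^{(2)}=\emptyset$, and every
removable box of $\sigma^{(1)}$ has the residue of $(1,1,2)$, which is $-1$.
If $\sigma^{(1)}$ has more than $\epsilon$ rows, then the last box of its last
row is bad. Otherwise $\sigma$ has no bad box. By
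Propositions~\ref{prop:suff} and~\ref{prop:nec}, we conclude that
\[
\la\text{ is LNX}\iff\sigma^{(1)}\text{ has at most $\epsilon$ rows}.
\]
For even $m$, this says that $\sigma=(\emptyset,\emptyset)$, that is, $\la$ is
Kleshchev. For odd $m$, it says that $\sigma$ has the form $((k),\emptyset)$.
This holds exactly when the component contains some bipartition of that form,
since removing boxes from $((k),\emptyset)$ preserves the form.
\end{proof}

\begin{thebibliography}{JMMO91}

\bibitem[AK94]{AK} S.~Ariki and K.~Koike, \emph{A Hecke algebra of
$(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible
representations}, Adv. Math. \textbf{106} (1994), 216--243.

\bibitem[AM00]{AM} S.~Ariki and A.~Mathas, \emph{The number of simple modules
of the Hecke algebras of type $G(r,1,n)$}, Math. Z. \textbf{233} (2000),
601--623.

\bibitem[DJ89]{DJ} R.~Dipper and G.~James, \emph{The $q$-Schur algebra}, Proc.
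London Math. Soc. (3) \textbf{59} (1989), 23--50.

\bibitem[DJM98]{DJM} R.~Dipper, G.~James and A.~Mathas, \emph{Cyclotomic
$q$-Schur algebras}, Math. Z. \textbf{229} (1998), 385--416.

\bibitem[DR89]{DR} V.~Dlab and C.~M.~Ringel, \emph{Quasi-hereditary algebras},
Illinois J. Math. \textbf{33} (1989), 280--291.

\bibitem[Gre97]{Green} R.~M.~Green, \emph{Hyperoctahedral Schur algebras},
J. Algebra \textbf{192} (1997), 418--438.

\bibitem[JK81]{JK} G.~James and A.~Kerber, \emph{The representation theory of
the symmetric group}, Addison-Wesley, 1981.

\bibitem[JM00]{JM} G.~James and A.~Mathas, \emph{The Jantzen sum formula for
cyclotomic $q$-Schur algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000),
5381--5404.

\bibitem[JMMO91]{JMMO} M.~Jimbo, K.~C.~Misra, T.~Miwa and M.~Okado,
\emph{Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at
$q=0$}, Comm. Math. Phys. \textbf{136} (1991), 543--566.

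\bibitem[KX99]{KX} S.~K\"onig and C.~Xi, \emph{When is a cellular algebra
quasi-hereditary?}, Math. Ann. \textbf{315} (1999), 281--293.

\bibitem[LL21]{LL} C.-J.~Lai and L.~Luo, \emph{Schur algebras and quantum
symmetric pairs with unequal parameters}, Int. Math. Res. Not. (2021).

\bibitem[LNX22]{LNX} C.-J.~Lai, D.~K.~Nakano and Z.~Xiang, \emph{On $q$-Schur
algebras corresponding to Hecke algebras of type B}, Transform. Groups (2022),
arXiv:1902.07682.

\bibitem[Mat03]{Mat03} A.~Mathas, \emph{Tilting modules for cyclotomic Schur
algebras}, J. Reine Angew. Math. \textbf{562} (2003), 137--169.

\bibitem[Mat04]{Mat04} A.~Mathas, \emph{The representation theory of the
Ariki--Koike and cyclotomic $q$-Schur algebras}, Adv. Stud. Pure Math.
\textbf{40} (2004), 261--320.

\bibitem[MW23]{MW} D.~Munasinghe and B.~Webster, \emph{On the representation
theory of Schur algebras in type B}, arXiv:2307.10406.

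\bibitem[SW07]{SW} T.~Shoji and K.~Wada, \emph{Cyclotomic $q$-Schur algebras
associated to the Ariki--Koike algebra}, arXiv:0707.1733.

\end{thebibliography}

\end{document}
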